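\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
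\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SB}{SB}

\title{$J$-invariant and motives of varieties\\ with a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be a torsor under a split semisimple group $G$ over a field.
By a theorem of Petrov, Semenov and Zainoulline, the mod $p$ Chow motive
of a generically split flag variety twisted by $E$ is a sum of Tate twists
of one indecomposable motive $\RR_p(E)$. We remove the homogeneity
assumption, and we do not require the motive to be geometrically of Tate
type. Let $X$ be the twist by $E$ of a smooth projective $G$-variety $Y$
which satisfies a mild rationality condition. Then $\RR_p(E)$ is a tensor
factor of the motive of $X$ if and only if $X$ is generically split at $p$,
and the other factor can be taken to be a canonical summand of the motive
of $Y$. This holds for all $G$ and $p$ and in every characteristic.
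The factorization extends to outer forms split in degree prime to $p$,
and to torsors over singular bases.
\end{abstract}

\section*{Introduction}

Let $G$ be a split semisimple group over a field $F$, let $E$ be a
$G$-torsor and let $p$ be a prime. Every smooth projective $G$-variety $Y$
has a twisted form $X={}_EY$. We study how the Chow motive $\M(X)$ with
$\zz/p$-coefficients depends on the two ingredients $E$ and $Y$.

For flag varieties $Y=G/P$ the basic result is due to V.~Petrov,
N.~Semenov and K.~Zainoulline \cite[Theorem~5.17]{PSZ}. If $E$ splits over
$F(X)$, then $\M(X)$ is a direct sum of Tate twists of an indecomposable
motive $\RR_p(E)$ which does not depend on $P$. Over a splitting field
this motive becomes a sum $\overline{\RR_p(E)}$ of Tate motives with
Poincar\'e polynomial
\begin{equation}\label{poinc}
\prod_{i=1}^r\frac{1-t^{d_ip^{j_i}}}{1-t^{d_i}}.
\end{equation}
Here $d_1,\ldots,d_r$ are the degrees of the generators of the mod $p$
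Chow ring $\Ch(G)$, and $(j_1,\ldots,j_r)$ is the $J$-invariant of $E$.

Flag varieties which are not generically split were later treated by
N.~Karpenko \cite{Ka13}, and groups of outer type by N.~Geldhauser and
M.~Zhykhovich \cite{GZ} and by C.~De~Clercq, N.~Karpenko and
A.~Qu\'eguiner-Mathieu \cite{DKQ}. The two papers closest to ours go
beyond flag varieties. A.~Vishik and K.~Zainoulline \cite{VZ} consider
varieties whose motive becomes a sum of Tate motives over their own
function field. V.~Petrov and N.~Semenov \cite{PS21} encode the
$J$-invariant in a quotient Hopf algebra $H(E)$ of $\Ch(G)$, and use its
coaction to detect summands $\RR_p(E)(i)$ in twisted forms of cellular
varieties.

In all these decompositions the motive is geometrically of Tate type,
and the proofs rely on the K\"unneth formula or on the Krull--Schmidt
theorem. For a general $G$-variety neither is available, and the Chow
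groups mod $p$ may be infinite. We show that the theorem of \cite{PSZ}
nevertheless holds, once the multiplicities are replaced by a motive.

We say that $X$ is \emph{generically $p$-split} if $E$ splits over an
extension of $F(X)$ of degree prime to $p$. Pull-back along an orbit map
$g\mapsto gy$ gives a homomorphism $o_Y\colon\Ch(Y)\to\Ch(G)$. We call $Y$
\emph{untwisted} if it has a zero-cycle of degree prime to $p$ and the
image of $o_Y$ does not grow under field extensions. Cellular
$G$-varieties are untwisted, and so is every $Y$ which is defined over an
algebraically closed subfield of $F$. Our main result
(Theorem~\ref{main}) is the following.

\begin{mainthm}
Let $Y$ be an untwisted smooth projective $G$-variety and $X={}_EY$.
The following conditions are equivalent:
\begin{itemize}
\item $X$ is generically $p$-split;
\item the composite $\Ch(Y)\to\Ch(G)\to H(E)$ is surjective;
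\item $\RR_p(E)$ is a tensor factor of $\M(X)$.
\end{itemize}
If they hold, then
$$
\M(X)\simeq\RR_p(E)\otimes N\qquad\text{and}\qquad
\M(Y)\simeq\overline{\RR_p(E)}\otimes N,
$$
where $N$ is the direct summand of $\M(Y)$ which represents the
$H(E)$-invariant cycles.
\end{mainthm}

Thus twisting changes the first factor only. For $Y=G/P$ the motive $N$ is
a sum of Tate motives and we recover the theorem of \cite{PSZ}.
Along the way we compute the $J$-invariant over $F(X)$ for every untwisted
$Y$, whether or not $X$ is generically split (Theorem~\ref{reduction}).

We also relax two further hypotheses of \cite{PSZ}. The group may be of
outer type, provided it is split by a Galois extension of degree prime to
$p$ (Theorem~\ref{outer}). The base field may be replaced by any connected
quasi-projective scheme, however singular (Theorem~\ref{family}).
Examples show that neither the condition on the degree nor the word
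`untwisted' can be omitted. The factorization lifts to
$\zz/p^n$-coefficients. We have not been able to lift it to
$\zz_{(p)}$-coefficients for general $Y$.

The proof has three steps. First, an argument of J.~Milnor and J.~Moore
\cite{MM}, applied to the coaction of \cite{PS21} on all the groups
$\Ch(Y\times Z)$ at once, factors the motive of $Y$. Second, we show that
every invariant cycle on $G/B\times W$ descends to the twisted form,
for an arbitrary smooth projective $G$-variety $W$. This takes the place
of the explicit bases of rational cycles used in \cite{PSZ}. Third,
M.~Rost's nilpotence theorem turns the descended correspondences into
isomorphisms.

Sections~\ref{COACT} and~\ref{DESC} contain the first two steps.
Section~\ref{FUNC} deals with the function field of $X$, and
section~\ref{MDEC} proves the main theorem. Outer forms and general bases
are treated in section~\ref{EXT}. The examples and counterexamples are
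collected in section~\ref{EXAM}.


\section{Chow motives and coactions}\label{COACT}

No torsor appears in this section. Its goal is Proposition~\ref{splitfac},
which factors the motive of $Y$ itself.

\begin{ntt}\label{manin}
We write $\Ch$ for Chow groups with $\zz/p$-coefficients, graded by
codimension. The superscript $+$ denotes the part of positive degree.
Motives are Chow motives with $\zz/p$-coefficients, as in
\cite[\S64]{EKM}. To a motive $M$ we attach the functor
$$
\hh(M)\colon Z\mapsto\Ch^*(M\otimes\M(Z))
$$
on smooth projective varieties and correspondences. We write $\hh(W)$ for
$\hh(\M(W))=\Ch^*(W\times-)$. By the Yoneda lemma (Manin's identity
principle), morphisms $\alpha\colon M\to M'$ correspond bijectively to
natural transformations $\alpha^\star\colon\hh(M')\to\hh(M)$ of degree
zero.
\end{ntt}

\begin{ntt}\label{chowG}
Let $B$ be a Borel subgroup of $G$. Put $\BB=G/B$ and $C=\Ch(\BB)$.
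For any $B$-torsor over a smooth variety, the pull-back to the total space
is surjective, and its kernel is generated by the first Chern classes of
the characters of $B$ (see \cite{Gr58}). In particular,
$\pi\colon C\to\Ch(G)$ is surjective. Since $\BB$ is cellular, the torsor
$G\times W\to\BB\times W$ gives
$$
\Ch(G\times W)=\Ch(G)\otimes\Ch(W)
$$
for every smooth $W$. Hence $\Ch(G)$ is a finite-dimensional connected
graded Hopf algebra. It does not change under field extensions.
We denote its coproduct by $\Delta$ and its antipode by $\sigma$.
\end{ntt}

\begin{ntt}\label{coact}
Let $a\colon G\times W\to W$ be an action on a smooth variety. Then
$a^*\colon\Ch(W)\to\Ch(G)\otimes\Ch(W)$ is a coaction. It is
multiplicative, and it commutes with pull-backs and proper push-forwards
along equivariant maps. Evaluation at a point of $G$ kills $\Ch^+(G)$.
Therefore $G(L)$ acts trivially on $\Ch(W_L)$ for every field extension
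$L/F$.

For irreducible $W$ let $\varepsilon\colon\Ch(W)\to\zz/p$ be the
projection to degree zero, and put
$$
o_W=(\id\otimes\varepsilon)\circ a^*\colon\Ch(W)\to\Ch(G).
$$
This is the pull-back along $g\mapsto gw$ for any point $w\in W(L)$.
For example, $o_\BB=\pi$.

Fix a graded quotient Hopf algebra $H$ of $\Ch(G)$, and let
$\rho\colon\Ch(W)\to H\otimes\Ch(W)$ be the induced coaction. A class $u$
is \emph{invariant} if $\rho(u)=1\otimes u$. The invariant classes form a
subring $\Ch(W)^H$. The letter $Z$ always denotes a smooth projective
variety with the trivial action. Thus, for projective $W$, the functor
$\hh(W)$ takes values in graded $H$-comodules.
\end{ntt}

\begin{lem}\label{invcorr}
Let $W$ and $W'$ be smooth projective $G$-varieties. A morphism
$\alpha\colon\M(W)\to\M(W')$ is invariant as a class on $W\times W'$ if
and only if $\alpha^\star$ commutes with the coactions.
\end{lem}

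\begin{proof}
Let $\hat\rho$ be the $H$-linear extension of $\rho$ to $H\otimes\Ch(-)$.
It is bijective, being the identity modulo the nilpotent ideal $H^+$.
By \ref{coact},
$$
\hat\rho\bigl((1\otimes\alpha)^\star u\bigr)=\rho(\alpha)^\star(\hat\rho u)
\qquad\text{for all }u\in H\otimes\Ch(W'\times Z).
$$
So $\alpha^\star$ commutes with the coactions if and only if
$\rho(\alpha)^\star=(1\otimes\alpha)^\star$ for all $Z$. Evaluating on the
diagonal of $W'$, we see that this means $\rho(\alpha)=1\otimes\alpha$.
\end{proof}

From now on $Y$ is a smooth projective geometrically irreducible
$G$-variety. The next proof follows \cite[\S4]{MM}.

\begin{lem}\label{free}
Assume that the composite $o\colon\Ch(Y)\to\Ch(G)\to H$ is surjective.
Then $o$ has a graded section which is a map of comodules. For any such
section $s$ and any $Z$, the map
$$
\mu_s\colon H\otimes\Ch(Y\times Z)^H\to\Ch(Y\times Z),\qquad
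h\otimes v\mapsto s(h)v,
$$
is an isomorphism of graded comodules, where the coaction on the source is
$\Delta\otimes\id$.
\end{lem}

\begin{proof}
Put $V=\Ch(Y\times Z)$ and choose a graded linear projection
$\lambda\colon V\to V^H$. By coassociativity,
$$
\varphi=(\id\otimes\lambda)\circ\rho\colon V\to H\otimes V^H
$$
is a map of comodules. A non-zero homogeneous element $v$ of least degree
in its kernel would be invariant, and then $\varphi(v)=1\otimes v\ne0$.
So $\varphi$ is injective.

Let $s$ be any graded linear section of $o$. For homogeneous $h$ we have
$\rho(s(h))=h\otimes1+\sum h_i\otimes y_i$ with $\deg h_i<\deg h$. Hence
$$
\varphi\mu_s(h\otimes v)=h\otimes v+\sum h_i\otimes\lambda(y_iv)
\qquad\text{for }v\in V^H.
$$
Thus $\varphi\mu_s$ is unitriangular with respect to the degree in $H$.
It follows that $\varphi$ and $\mu_s$ are both bijective.

Now take $Z=\Spec F$ and put $s(h)=\varphi^{-1}(h\otimes1)$. This is a map
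of comodules, and it is a section because
$o=(\id\otimes\varepsilon)\circ\varphi$. Finally, $\mu_s$ is a map of
comodules whenever $s$ is, since $\rho$ is multiplicative.
\end{proof}

\begin{prop}\label{splitfac}
Assume that $\Ch(Y)\to H$ is surjective. Then there is a direct summand
$N=N(Y,H)$ of $\M(Y)$, unique up to isomorphism, with $\hh(N)=\hh(Y)^H$.
There is an isomorphism $\hh(Y)\simeq H\otimes\hh(N)$ compatible with the
coactions, and
$$
\M(Y)\simeq\bigoplus_{i\ge0}N(i)^{\oplus\dim H^i}.
$$
\end{prop}

\begin{proof}
The isomorphism $\mu_s$ commutes with correspondences in $Z$. Hence the
projection of $\hh(Y)$ onto $\hh(Y)^H$ along $s(H^+)\cdot\hh(Y)^H$ is a
natural idempotent. By \ref{manin} it equals $\nu^\star$ for an idempotent
$\nu\in\End(\M(Y))$. Put $N=(Y,\nu)$ and apply \ref{manin} to $\mu_s$.
\end{proof}


\section{Descent of invariant cycles}\label{DESC}

We now bring in the torsor $E$. After recalling the Hopf algebra $H(E)$,
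we prove that invariant cycles on $\BB\times W$ descend to the twisted
form (Proposition~\ref{descent}).

\begin{ntt}\label{twist}
The group $G$ acts on $E$ on the right. For a smooth projective
$G$-variety $W$ put ${}_EW=(E\times W)/G$, so that $[eg,w]=[e,gw]$.
We write $\XX={}_E\BB=E/B$. A point $e\in E(L)$ gives a map
$\iota_e\colon W_L\to{}_EW$, $w\mapsto[e,w]$, which identifies $W_L$ with
$({}_EW)_L$.

We say that $u\in\Ch(W)$ \emph{descends} to $\tilde u\in\Ch({}_EW)$ if
$\iota_e^*(\tilde u)=u_L$ for every field extension $L/F$ and every
$e\in E(L)$. This relation is compatible with sums, products, homogeneous
components and composition of correspondences.

Let $W$ be cellular. Then $\Ch(W_L)=\Ch(W)$, and $\iota_e^*$ does not
depend on $(L,e)$. Indeed, over a common overfield two points of $E$
differ by a point of $G$, and the latter acts trivially by \ref{coact}.
So the classes which descend are those in the image of $\iota_e^*$, that
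is, the \emph{rational} classes. Let $A\subset C$ be the ring of rational
classes on $\BB$. It contains the Chern classes of the characters of $B$.
By \ref{chowG} the map $\Ch(\XX)\to\Ch(E)$ is surjective, so the pull-back
$$
r_e\colon\Ch(E)\to\Ch(G)
$$
along $g\mapsto eg$ has image $\pi(A)$.
\end{ntt}

\begin{dfn}
Let $I(E)$ be the ideal of $\Ch(G)$ generated by $\pi(A^+)$, and put
$H(E)=\Ch(G)/I(E)$. From now on $H=H(E)$.
\end{dfn}

This algebra and its coaction were introduced in \cite{PS21}. We include
the proof of the properties we need, since it is used again in
section~\ref{EXT}.

\begin{lem}\label{hopf}
The ideal $I(E)$ is a Hopf ideal, rational classes on a cellular $W$ are
invariant, and $A=C^H$. In particular, $C\simeq H\otimes A$ as graded
comodules.
\end{lem}

\begin{proof}
Let $u=\iota_e^*(z)$ be a rational class on $W$. The pull-back of $z$ to
$E\times W$ lies in $\Ch(E)\otimes\Ch(W)$. Since $[eg,w]=[e,gw]$, the map
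$r_e\otimes\id$ sends it to $a^*(u)$. Therefore
\begin{equation}\label{coideal}
a^*(u)\in\pi(A)\otimes\Ch(W),
\end{equation}
and so $a^*(u)-1\otimes u\in I(E)\otimes\Ch(W)$.

Take $W=\BB$ and apply $\id\otimes\pi$. We get
$\Delta(x)-1\otimes x\in I(E)\otimes\Ch(G)$ for $x\in\pi(A^+)$. Hence $H$
is a quotient bialgebra. Being connected graded, it has an antipode, and
so $\sigma(I(E))=I(E)$. This proves the first two claims, and shows that
$A\subset C^H$.

By \ref{chowG} we have $\ker\pi\subset A^+C$, so $H=C/A^+C$. Let $s$ be a
section as in Lemma~\ref{free} for $Y=\BB$. By Nakayama's lemma $s(H)$
generates the $A$-module $C$. Thus the isomorphism
$\mu_s\colon H\otimes C^H\to C$ is already surjective on $H\otimes A$.
Hence $A=C^H$.
\end{proof}

We call $E$ \emph{$p$-split over $K$} if it has a point over a finite
extension of $K$ of degree prime to $p$.

\begin{cor}\label{psplit}
The following are equivalent: $E$ is $p$-split over $F$; the variety $\XX$
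has a zero-cycle of degree prime to $p$; $H=\zz/p$.
\end{cor}

\begin{proof}
The first two conditions agree because $B$-torsors over fields are
trivial. The second says that $A$ and $C$ have the same top degree.
Since $C\simeq H\otimes A$, this means that $H^+=0$.
\end{proof}

\begin{lem}\label{basis}
Let $W$ be any smooth projective $G$-variety and $w\in\Ch^i(W)$. There is
a class $\hat w\in\Ch^i(\BB\times W)$ which restricts to $w$ on
$\{B\}\times W$, satisfies $a^*(\hat w)=1\otimes\hat w$, and descends.
\end{lem}

\begin{proof}
Embed $G$ in $\GL_n$ and let $U$ be the variety of $m\times n$ matrices of
rank $n$, for some $m\ge n$, with $G$ acting on the right. By Hilbert's
Theorem~90 there is an equivariant map $E\to U$. Since $U$ is open in an
affine space and has a rational point, $\Ch(U\times V)=\Ch(V)$ for every
smooth $V$. Put
$$
Q=(U\times\BB\times W)/G=(U\times W)/B.
$$
By \ref{chowG} there is $\xi\in\Ch^i(Q)$ whose pull-back to $U\times W$
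is $w$. Let $\hat w\in\Ch^i(\BB\times W)$ be the pull-back of $\xi$ to
$U\times\BB\times W$. It restricts to $w$.

For $u\in U$ and $x\in\BB\times W$ we have $[u,gx]=[ug,x]$ in $Q$.
Pulling $\xi$ back along the two sides gives
$a^*(\hat w)=1\otimes\hat w$. Finally, $\hat w$ descends to the pull-back
of $\xi$ along the map ${}_E(\BB\times W)\to Q$ induced by $E\to U$.
\end{proof}

\begin{prop}\label{descent}
Let $W$ be any smooth projective $G$-variety. Then every class in
$\Ch(\BB\times W)^H$ descends.
\end{prop}

\begin{proof}
Let $\{w_j\}$ be a homogeneous basis of $\Ch(W)$, possibly infinite.
The $C$-module $\Ch(\BB\times W)=C\otimes\Ch(W)$ is free, and
$\hat w_j\equiv1\otimes w_j$ modulo the nilpotent ideal $C^+$. So the
classes $\hat w_j$ form a $C$-basis.

Write an invariant class as a finite sum $u=\sum c_j\hat w_j$. Since the
$\hat w_j$ are invariant, we have
$\sum(\rho(c_j)-1\otimes c_j)(1\otimes\hat w_j)=0$. Hence every $c_j$ is
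invariant, and so rational by Lemma~\ref{hopf}. As the $c_j$ and the
$\hat w_j$ descend, so does $u$.
\end{proof}


\section{$J$-invariant over function fields}\label{FUNC}

Put $X={}_EY$. In this section we compute the Hopf algebra of $E$ over
$F(X)$. For flag varieties, compare the criterion for generic splitting in
\cite{PS10} and the computation for Severi--Brauer varieties in \cite{Zh}.

Let $O_Y$ be the ideal of $\Ch(G)$ generated by $o_Y(\Ch^+(Y))$.

\begin{lem}\label{points}
If $X(K)\ne\emptyset$, then $I(E_K)\supset I(E)+O_Y$.
\end{lem}

\begin{proof}
The inclusion $I(E_K)\supset I(E)$ is clear. The map
$(e,y)\mapsto(e,[e,y])$ is an isomorphism $E\times Y\simeq E\times X$.
So a point $x\in X(K)$ defines a morphism $f\colon E_K\to Y$ with
$[e,f(e)]=x$. It satisfies $f(eg)=g^{-1}f(e)$. Hence
$r_e(f^*y)=\sigma(o_Y(y))$ for all $y\in\Ch(Y)$. Thus $I(E_K)$ contains
$\sigma(O_Y)$ and, being a Hopf ideal, also $O_Y$.
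\end{proof}

\begin{dfn}
The variety $Y$ is \emph{untwisted} if it has a zero-cycle of degree prime
to $p$, and $o_{Y_L}$ has the same image as $o_Y$ for every field
extension $L/F$.
\end{dfn}

\begin{ex}
This property is preserved by field extensions, and it clearly holds for
cellular $Y$. It also holds for every $Y$ when $F$ is algebraically
closed. Indeed, a class on $Y_L$ then comes from a class $y$ on
$Y\times V$ for some smooth irreducible $F$-variety $V$. Its image in
$\Ch(G)$ is $o_{Y\times V}(y)$, which is also the image of the restriction
of $y$ to $Y\times\{v\}$ for any $v\in V(F)$.
\end{ex}

\begin{thm}\label{reduction}
If $Y$ is untwisted, then $I(E_{F(X)})=I(E)+O_Y$.
\end{thm}

\begin{proof}
Put $K=F(X)$, and let $f\colon E_K\to Y$ be given by the generic point of
$X$. Choose $L\supset K$ and $e\in E(L)$, and let $z\in\Ch^n(E_K)$ with
$n>0$. By localization, $z$ extends to $E\times X\simeq E\times Y$.
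Thus $z=(\id,f)^*z'$ for some $z'\in\Ch^n(E\times Y)$. Identify $E_L$ with
$G_L$ by means of $e$, and write
$$
z'_L=x_0\otimes1+\sum_{i>0}x_i\otimes y_i,\qquad
x_i\in\Ch(G),\quad y_i\in\Ch^+(Y_L).
$$
Pulling back along $g\mapsto(g,g^{-1}f(e))$, we obtain
$$
r_e(z)=x_0+\sum_{i>0}x_i\cdot\sigma(o_{Y_L}(y_i)).
$$
The last sum lies in $\sigma(O_Y)$, since $Y$ is untwisted. Let $\zeta$ be
a zero-cycle of degree $1$ mod $p$ on $Y$. The map $r_e$ sends the class
$(\pr_E)_*(z'\cdot\pr_Y^*\zeta)\in\Ch^n(E)$ to $x_0$, so $x_0\in I(E)$.

We have shown that $I(E_K)\subset I(E)+\sigma(O_Y)$. Applying $\sigma$
gives one inclusion, and Lemma~\ref{points} gives the other.
\end{proof}


\section{Motivic decompositions}\label{MDEC}

We first realize $\RR_p(E)$ as the descent of the comodule $H$. Then we
descend the factorization of Proposition~\ref{splitfac}.

\begin{lem}\label{nilp}
Let $V$ be a smooth projective variety such that $E$ is $p$-split over the
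residue field of every point of $V$. Let $\phi\in\End(\M(V))$ vanish over
every field over which $E$ has a point. Then $\phi$ is nilpotent.
\end{lem}

\begin{proof}
Extensions of degree prime to $p$ induce injections on $\Ch$. Hence
$\phi_{F(v)}=0$ for all $v\in V$. By Rost's nilpotence theorem
\cite[Theorem~67.1]{EKM} (cf.\ \cite[Lemma~2.9]{PSZ}), an endomorphism
with this property satisfies $\phi^{\dim V+1}=0$.
\end{proof}

The lemma applies in particular to $V=\XX\times Z$ for any $Z$.

\begin{ntt}\label{defR}
Fix a section $s\colon H\to C$ as in Lemma~\ref{free}. The projection of
$C$ onto $s(H)$ along $s(H)A^+$ is a map of comodules. By
Lemma~\ref{invcorr} it is given by an invariant idempotent
$\eta\in\End(\M(\BB))$. By Proposition~\ref{descent}, $\eta$ descends to
some $\tilde\eta\in\End(\M(\XX))$, and $\tilde\eta^2-\tilde\eta$ is
nilpotent by Lemma~\ref{nilp}. Replacing $\tilde\eta$ by
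$\tilde\eta^{\,p^n}$ with $n$ large, we may assume that $\tilde\eta$ is
idempotent. Put $\RR=(\XX,\tilde\eta)$.
\end{ntt}

\begin{lem}\label{idR}
The motive $\RR$ is isomorphic to $\RR_p(E)$. In particular, the
Poincar\'e polynomial of $H$ is \eqref{poinc}.
\end{lem}

\begin{proof}
Over a splitting field the Chow group of $\RR$ is $s(H)\simeq H$. By
Lemmas~\ref{hopf} and~\ref{invcorr}, an idempotent $\phi\in\End(\RR)$ acts
on it by a comodule endomorphism of degree zero. A comodule endomorphism
$\psi$ of $H$ equals $(\id\otimes\varepsilon\psi)\circ\Delta$, so in
degree zero it is a scalar. By Lemma~\ref{nilp}, one of the idempotents
$\phi$ and $\id-\phi$ is nilpotent, hence zero. So $\RR$ is
indecomposable.

By \cite[Corollary~5.14]{PSZ} every indecomposable summand of $\M(\XX)$ is
a Tate twist of $\RR_p(E)$. Here the twist is zero, because $H$ starts in
degree zero.
\end{proof}

The first assertion of the next proposition requires nothing of $X$.

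\begin{prop}\label{summand}
Let $N=(Z,\nu)$ be a motive. Assume that $H\otimes\hh(N)$ is a direct
summand of $\hh(Y)$, as a functor with values in graded comodules. Then
$\RR\otimes N$ is a direct summand of $\M(X)$.

If moreover $H\otimes\hh(N)$ is the whole of $\hh(Y)$, and $E$ is
$p$-split over the residue field of every point of $X$, then
$\RR\otimes N\simeq\M(X)$.
\end{prop}

\begin{proof}
The image of $(\eta\otimes\nu)^\star$ on
$\hh(\BB\times Z)=C\otimes\hh(Z)$ is $H\otimes\hh(N)$. By \ref{manin} and
Lemma~\ref{invcorr}, the assumption gives invariant morphisms
$$
\alpha\colon\M(\BB\times Z)\to\M(Y),\qquad
\beta\colon\M(Y)\to\M(\BB\times Z)
$$
with $\beta\alpha=\eta\otimes\nu$. Both are classes on
$\BB\times(Z\times Y)$. By Proposition~\ref{descent} they descend to
morphisms $\tilde\alpha$ and $\tilde\beta$ between $\M(\XX\times Z)$ and
$\M(X)$.

Let $\theta=\tilde\eta\otimes\nu$ be the idempotent defining
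$\RR\otimes N$. The endomorphism
$\theta\tilde\beta\tilde\alpha\theta-\theta$ of $\M(\XX\times Z)$ vanishes
over every field over which $E$ has a point. It is therefore nilpotent.
So $\theta\tilde\beta\tilde\alpha\theta$ is an automorphism of
$\RR\otimes N$, and
$$
\tilde\alpha\theta\colon\RR\otimes N\to\M(X)
$$
has a left inverse.

Under the additional assumptions we may take $\alpha\beta=\id$, whence
$\alpha(\eta\otimes\nu)\beta=\id$. Lemma~\ref{nilp} for $V=X$ shows that
$\tilde\alpha\theta\tilde\beta-\id$ is nilpotent. So $\tilde\alpha\theta$
also has a right inverse.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a split semisimple group over a field $F$, let $E$ be a
$G$-torsor and $p$ a prime. Let $Y$ be a smooth projective geometrically
irreducible $G$-variety and $X={}_EY$. Consider the following conditions.
\begin{enumerate}
\item[(i)] The map $\Ch(Y)\to H(E)$ is surjective.
\item[(ii)] There is a direct summand $N$ of $\M(Y)$ with
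$\hh(N)=\hh(Y)^{H(E)}$, and
$$
\M(X)\simeq\RR_p(E)\otimes N,\qquad
\M(Y)\simeq\overline{\RR_p(E)}\otimes N.
$$
\item[(iii)] $\M(X)\simeq\RR_p(E)\otimes N'$ for some motive $N'$.
\item[(iv)] $X$ is generically $p$-split.
\end{enumerate}
Then {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}.
If $Y$ is untwisted, the four conditions are equivalent.
\end{thm}

\begin{proof}
By Nakayama's lemma, a graded subalgebra of $H$ whose positive part
generates the ideal $H^+$ is all of $H$. So (i) is equivalent to
\begin{equation}\label{all}
I(E)+O_Y=\Ch^+(G).
\end{equation}

Assume (i). By Lemma~\ref{points} and Corollary~\ref{psplit}, the torsor
$E$ is $p$-split over the residue field of every point of $X$. Let
$N=N(Y,H)$ be the motive of Proposition~\ref{splitfac}. Apply
Proposition~\ref{summand}, taking for $Z$ the variety $Y$ with the trivial
action. Together with Lemma~\ref{idR} this gives (ii), which obviously
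implies (iii).

Assume (iii) and put $K=F(X)$. Since $X(K)\ne\emptyset$, the identity of
$\M(\Spec K)$ factors through $\M(X_K)$. Hence it factors through a finite
sum of Tate twists of motives $\M((\XX\times Z_i)_K)$. So there are cycles
$u_i$, $v_i$ on $(\XX\times Z_i)_K$ with $\sum\deg(u_iv_i)=1$. Their
products push forward to a zero-cycle of degree prime to $p$ on $\XX_K$.
This gives (iv).

Finally, let $Y$ be untwisted and assume (iv). Then
$I(E_{F(X)})=\Ch^+(G)$ by Corollary~\ref{psplit}, and \eqref{all} follows
from Theorem~\ref{reduction}.
\end{proof}

\begin{rem}
A flag variety of a semisimple group of inner type has the form
${}_E(G/P)$ with $G$ split adjoint. The variety $G/P$ is cellular, so it
is untwisted and $N$ is a sum of Tate motives. In this case
(iv)$\Rightarrow$(ii) is \cite[Theorem~5.17]{PSZ}, including the formula
for the multiplicities.
\end{rem}

\begin{rem}
Reduction from $\zz/p^n$- to $\zz/p$-coefficients is surjective on
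correspondences and has nilpotent kernel. So it lifts idempotents and
isomorphisms (cf.\ \cite[Corollary~2.7]{PSZ}). Hence $\RR_p(E)$, $N$ and
both isomorphisms in (ii) lift to $\zz/p^n$-coefficients.
\end{rem}


\section{Outer forms and fibered spaces}\label{EXT}

The only choices which entered $\nu$, $\eta$, $\alpha$ and $\beta$ were
two sections. Averaging them gives Theorem~\ref{outer}. The descent
argument also works over a base scheme, which gives Theorem~\ref{family}.

\begin{thm}\label{outer}
Let $G$ be a semisimple group split by a finite Galois extension $F'/F$ of
degree prime to $p$, and let $\BB$ be its variety of Borel subgroups.
Let $E$ be a $G$-torsor. Then $\M({}_E\BB)$ has a direct summand $\RR$
with $\RR_{F'}\simeq\RR_p(E_{F'})$ and with the following property.

If $Y_{F'}$ is untwisted, then $X={}_EY$ is generically $p$-split if and
only if $\M(X)\simeq\RR\otimes N$ for a direct summand $N$ of $\M(Y)$.
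\end{thm}

\begin{proof}
Let $\Gamma$ be the Galois group. As its order is prime to $p$, we have
$\Ch(V)=\Ch(V_{F'})^\Gamma$ for every $V$. Also, $X$ is generically
$p$-split if and only if $X_{F'}$ is.

The group $\Gamma$ acts on $H=H(E_{F'})$, compatibly with all coactions.
The average over $\Gamma$ of a section as in Lemma~\ref{free} is again
such a section. So we may choose the section for $\BB_{F'}$ to be
$\Gamma$-equivariant, and then $\eta$ is fixed by $\Gamma$. If a class $u$
descends to $\tilde u$, then $\gamma u$ descends to $\gamma\tilde u$ for
$\gamma\in\Gamma$. By averaging, we may take $\tilde u$ to be fixed by
$\Gamma$ whenever $u$ is. Thus $\tilde\eta$ and $\RR$ can be defined over
$F$.

Assume that $X$ is generically $p$-split. Then $Y_{F'}$ satisfies
condition (i) of Theorem~\ref{main}, and we choose its section to be
$\Gamma$-equivariant too. Then $\nu$, $\alpha$ and $\beta$ are fixed by
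$\Gamma$. So $N$ and $\tilde\alpha$ can be defined over $F$. The morphism
$\tilde\alpha\theta\colon\RR\otimes N\to\M(X)$ is invertible over $F'$,
and its inverse is fixed by $\Gamma$. Hence it is invertible over $F$.
The converse follows from Theorem~\ref{main} over $F'$.
\end{proof}

The motive $\RR$ is the upper motive of ${}_E\BB$ in the sense of
\cite{Ka13}. Taking $G$ quasi-split and adjoint, we cover all generically
quasi-split flag varieties of the $p'$-inner groups of \cite{DKQ}.

\begin{ntt}\label{dm}
Let $G$ be split again, and let $S$ be a quasi-projective $F$-scheme.
Let $\DM(S)$ be the homotopy category of modules over the mod $p$ motivic
cohomology spectrum on $S$ (see \cite{Sp18}, \cite{CD19}). We keep writing
$(i)$ for the pure Tate twist $(i)[2i]$. For possibly singular $V$ we let
$\Ch^i(V)$ be the mod $p$ motivic cohomology of degree $2i$ and weight
$i$. We use the following standard facts.
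\begin{enumerate}
\item[(a)] $\Ch^*$ is a contravariant functor to graded rings. Torsors
under vector bundles induce isomorphisms on it. On smooth schemes over a
field it is the Chow ring mod $p$.
\item[(b)] $\DM(S)$ is idempotent complete. Smooth projective $S$-schemes
$V$, $V'$ have compact motives, and
$$
\Hom(\M_S(V),\M_S(V')(i))=\Ch^{i+\dim(V'/S)}(V\times_SV'),
$$
compatibly with base change. Over a field we recover Chow motives.
\item[(c)] An endomorphism $\phi$ of a compact object which is nilpotent
at every point of $S$ is nilpotent. A morphism of compact objects which is
invertible at every point is invertible.
\end{enumerate}
Let us recall the proof of (c). By continuity, $\phi^n$ vanishes on a
non-empty open subscheme for some $n$. By Noetherian induction, some
$\phi^m$ vanishes on the complement. The localization triangle gives
$\phi^{n+m}=0$. For the second claim apply the first to the identity of
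the cone.
\end{ntt}

\begin{thm}\label{family}
Let $S$ be a connected quasi-projective $F$-scheme and $E$ a $G$-torsor
over $S$. There exist a graded quotient Hopf algebra $H(E)$ of $\Ch(G)$
and an indecomposable summand $\RR_p(E)$ of $\M_S(E/B)$ such that
$$
\M_S({}_EY)\simeq\RR_p(E)\otimes N(Y,H(E))_S
$$
for every $Y$ for which $\Ch(Y)\to H(E)$ is surjective. In particular,
$\M_S(E/B)$ is a sum of Tate twists of $\RR_p(E)$.

The geometric fibers of $\RR_p(E)$ have the same Poincar\'e polynomial as
$H(E)$, and it is of the form \eqref{poinc}.
\end{thm}

\begin{proof}
A point $e\in E(L)$ with values in a field still gives a map
$\iota_e\colon W_L\to{}_EW$. We define descent as in \ref{twist}, and we
check the three places where section~\ref{DESC} used the base field.

First, for cellular $W$ the map $\iota_e^*$ does not depend on $(L,e)$.
Indeed, it factors through $\Ch(E\times W)=\Ch(E)\otimes\Ch(W)$. The map
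$e^*\colon\Ch(E)\to\zz/p$ is independent of $e$ by \ref{dm}(a), because
any two points of the connected scheme $E$ are joined by a chain of images
of smooth connected varieties over $\overline F$. So the ring $A\subset C$
of rational classes, the ideal $I(E)$ and the algebra $H=H(E)$ are defined
as before.

Second, Lemma~\ref{basis} remains true. By Jouanolou's trick there is a
torsor $S'\to S$ under a vector bundle with $S'$ affine. Every point of
$S$ with values in a field lifts to $S'$. So by \ref{dm}(a) we may assume
that $S$ is affine. The vector bundle of rank $n$ associated with $E$ is
then a direct summand of a trivial bundle of some rank $m$. This gives the
equivariant map $E\to U$ used in the proof.

Third, \eqref{coideal} holds for $W=\BB$. Let $\{w_j\}$ be a homogeneous
basis of $C$ and put $\XX=E/B$. The classes $\hat w_j$ descend to classes
on $\XX\times_S\XX$ which restrict to a basis on each fiber of the first
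projection. They define a morphism
$$
\M_\XX(\XX\times_S\XX)\to\bigoplus_j\M_\XX(\XX)(\deg w_j),
$$
which is invertible by \ref{dm}(c). So they form a basis of
$\Ch(\XX\times_S\XX)$ over $\Ch(\XX)$. Hence every rational class on
$\BB\times\BB$ is an $A$-linear combination of the $\hat w_j$.
In particular, for $u\in A$ we have $1\otimes u=\sum c_j\hat w_j$ with
$c_j\in A$. Pulling back along $(g,b)\mapsto(gB,gb)$ gives
$a^*(u)=\sum\pi(c_j)\otimes w_j$, as required.

The proofs of Lemma~\ref{hopf} and Proposition~\ref{descent} now show that
$H$ is a Hopf algebra, that $A=C^H$, and that invariant classes on
$\BB\times W$ descend. By the previous paragraph, rational classes on
$\BB\times\BB$ are invariant.

For $x\in S$ the algebra $H(E_x)$ is a quotient of $H$. So, if
$\Ch(Y)\to H$ is surjective, then Lemma~\ref{nilp} applies to every fiber
of ${}_EY$, by Lemma~\ref{points} and Corollary~\ref{psplit}. It also
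applies to every fiber of $\XX\times Z$. By \ref{dm}(c) its conclusion
holds for these schemes over $S$. Therefore the construction \ref{defR},
the proof of indecomposability in Lemma~\ref{idR} and the proof of
Proposition~\ref{summand} go through without change. This gives
$\RR_p(E)$ and the isomorphism.

Finally, by Borel's structure theorem \cite[Theorem~7.11]{MM}, the algebra
$H$ is a tensor product of algebras $(\zz/p)[y]/(y^{p^j})$ with $y$
homogeneous. Since $H$ is a quotient of $\Ch(G)$, the degrees of its
generators form a subfamily of $d_1,\ldots,d_r$. This gives
\eqref{poinc}.
\end{proof}

\begin{rem}
If $S$ is smooth, then $H(E)=H(E_{F(S)})$ by localization. For untwisted
$Y$ the hypothesis then says that the generic fiber of ${}_EY\to S$ is
generically $p$-split.
\end{rem}


\section{Examples}\label{EXAM}

We give two families of non-homogeneous varieties covered by
Theorem~\ref{main}, and then test the hypotheses of our theorems.

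\paragraph{Compactifications.}
Assume that a non-empty $G$-stable open subset $Y^0\subset Y$ has an
equivariant map to $\BB$. Then $\pi$ factors through $o_{Y^0}$. Since
$\Ch(Y)\to\Ch(Y^0)$ is surjective, so is $o_Y$. Hence
$\M({}_EY)\simeq\RR_p(E)\otimes N$ for every $E$ and every $p$.
This applies to all smooth projective equivariant compactifications of $G$
or of $G\times Z$, whatever their boundary.

\paragraph{The case $G=\PGL_n$.}
The ring $\Ch(G)$ is generated by the Picard group of $G$, which is the
character group of $\mu_n$. Assume that $Y$ carries an $\SL_n$-linearized
line bundle on which $\mu_n$ acts with weight prime to $p$. Its pull-back
along an orbit map generates $\Ch^1(G)$, so $o_Y$ is surjective.
Let $D_p$ be the $p$-primary part of the division algebra given by $E$.
Then $\RR_p(E)\simeq\M(\SB(D_p))$ by \cite[Lemma~7.1]{PSZ}, and we get
$$
\M({}_EY)\simeq\M(\SB(D_p))\otimes N.
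$$
For instance, $Y$ may be any smooth projective equivariant model of a
$G$-stable family of hypersurfaces of degree prime to $p$ in
$\mathbb{P}^{n-1}$, provided it maps to the space of such hypersurfaces.

\paragraph{A variety which is not untwisted.}
Let $F=\mathbb{R}$, $p=2$ and $G=\PGL_2$, and let $E$ be the non-trivial
torsor. Then $\RR_2(E)$ is the motive of the conic $x^2+y^2+z^2=0$.
Let $Y$ be the curve $x^4+y^4+z^4=0$ with the trivial action. Then $X=Y$
maps to the conic, so it is generically split. But its mod $2$ Betti
polynomial $1+6t+t^2$ is not divisible by $1+t^2$. So the implication
(iv)$\Rightarrow$(iii) of Theorem~\ref{main} needs a hypothesis on $Y$.

\paragraph{Outer forms of degree divisible by $p$.}
Let $p=2$ and $\operatorname{char}F\ne2$. Let $q$ be an anisotropic
$4$-dimensional quadratic form with non-trivial discriminant extension
$F'/F$, and let $Q$ be its quadric. Then $Q_{F'}$ is the square of an
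anisotropic conic, and $\M(Q_{F'})$ is the sum of two Tate twists of the
motive of this conic. A non-trivial decomposition of $\M(Q)$ would
therefore split the Galois module $\Ch^1(\overline Q)$. This module is the
regular representation of $\zz/2$ over $\zz/2$, which is indecomposable.
So $\M(Q)$ is indecomposable, with Poincar\'e polynomial $(1+t)^2$.

Let $q'$ be the sum of $q$ and a hyperbolic plane, and let $X$ be the
variety of totally isotropic planes of $q'$. It is a twist of a flag
variety of the quasi-split adjoint group of type ${}^2\mathrm{D}_3$ split
by $F'$. The varieties $X$ and $Q$ and the variety of Borel subgroups of
$\SO(q')$ have points over the same fields. So the torsor splits over
$F(X)$, and the upper motive of the variety of Borel subgroups is $\M(Q)$
by \cite[Corollary~2.15]{Ka13}. However, the Poincar\'e polynomial
$$
(1+t)(1+t^2)(1+t+t^2)
$$
of $X$ is not divisible by $(1+t)^2$. Thus the upper motive is not a
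tensor factor of $\M(X)$, and the condition on $[F':F]$ in
Theorem~\ref{outer} cannot be dropped.

\paragraph{A singular base.}
Let $p=2$. Let $E_0$ be a $\PGL_2$-torsor over a smooth connected
quasi-projective variety $S_0$ which is non-trivial at the generic point
and trivial at a rational point $s$. Let $E$ be the restriction of
$E_0\times E_0$ to $S=(S_0\times s)\cup(s\times S_0)$. Here
$G=\PGL_2\times\PGL_2$ and $\Ch(G)=(\zz/2)[x,y]/(x^2,y^2)$. The two
generic points of $S$ show that $I(E)\subset(x)\cap(y)=(xy)$. As
$\dim H(E)$ is a power of $2$, we get $I(E)=0$. So the indecomposable
motive $\RR_2(E)$ has rank $4$, although the motive attached to any fiber
of $E$ has rank at most $2$. Over a singular base, therefore, the
$J$-invariant need not be that of any fiber.


\end{document}
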